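\documentclass{article}
\usepackage{amsthm,amsfonts,amssymb,amsmath}
\newtheorem{thm}{Theorem}
\newtheorem{lm}{Lemma}
\newcommand{\Z}{{\bf Z}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\cT}{{\cal T}}

\title{Picture-valued Khovanov homology for virtual knots with arbitrary coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We extend Manturov's Khovanov homology of virtual links, with
arbitrary coefficients, to a theory graded by pictures. This
categorifies the parity bracket. Applied to parallel copies of an
arbitrary diagram, the integral theory has the genus of the virtual
link as its top grading. In particular, it detects classical links
and the unknot among all virtual links.
\end{abstract}

A virtual link \cite{Kau} may be viewed as a link diagram on a closed
oriented surface, taken up to Reidemeister moves and surgeries of the
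surface away from the diagram \cite{CKS,Kup}. The least total genus of
such a surface is the {\em genus} $g(K)$. It vanishes exactly for
classical links.

Khovanov homology \cite{Kh} was extended to all virtual links, with
arbitrary coefficients, by Manturov \cite{Man}; see also
\cite{Tub,DKK}. His complex records only the circles of the states and
their bifurcations. It is therefore unchanged by virtualization, and
many non-trivial virtual knots have the homology of the unknot.

Later theories include the categorifications of the arrow polynomial
over $\Z_2$ \cite{DKM} and the doubled homology \cite{Rus}. On a fixed
surface one can also grade by the homotopy classes of the circles
\cite{APS,MN}, which categorifies the surface bracket of \cite{DK}.
This homology has detection properties on the torus \cite{XZ} and on
planar surfaces \cite{LXZ}, but it changes under surgery of the
surface.

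Manturov's parity bracket \cite{Par} refines the Jones polynomial in
another way. Some crossings are left unsmoothed, so its values are
linear combinations of {\em pictures}. Parity was combined with
Khovanov homology in \cite{KK}, but we know of no categorification
that retains the pictures. One difficulty is that merging a removable
circle into a picture can change the picture.

In this paper we replace the module of a state by a module generated
by cobordisms from a fixed picture $\Pi$, using the universal
construction of \cite{BHMV}. A cobordism from $\Pi$ to itself is
evaluated by Manturov's maps, but only if {\bf the $3$-manifold which
carries it has incompressible boundary}. The characteristic
submanifold then gives invariance under surgery, and a finite covering
gives finite rank. The construction has the following properties.

\begin{enumerate}
\item It applies to every diagram and every coefficient ring. When all
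crossings are smoothed, it gives the complex of \cite{Man}.

\item Its Euler characteristic is the picture-valued bracket, written
in a basis which differs unitriangularly from the basis of pictures.

\item For parallel copies of a diagram of $K$, over $\Z$ or $\Z_2$, the
largest genus of a picture which carries homology is $g(K)$.

\item A combinatorial version categorifies, in the same sense, the
original graph-valued parity bracket.
\end{enumerate}

\section{Flat crossings and the picture-valued bracket. Parities. Stacks}

Surfaces $\Sigma$ carrying diagrams are closed and oriented, and may be
disconnected or empty. If the components have genera $g_j$, put
$g(\Sigma)=\sum g_j$ and $\kappa(\Sigma)=\sum g_j^2$.

A {\em mixed diagram} is an oriented link diagram on $\Sigma$ in which
some crossings are {\em flat}, that is, carry no over/under
information; compare the flat-virtual diagrams of \cite{MN2}. Two mixed
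diagrams are {\em equivalent} if they are related by the following
moves:
\begin{itemize}
\item[(i)] orientation-preserving diffeomorphisms, surgery of $\Sigma$
along a circle or a pair of points disjoint from the diagram, and
adding or removing an empty sphere;
\item[(ii)] Reidemeister moves with all crossings flat, and the third
move with two flat crossings and one classical crossing;
\item[(iii)] classical Reidemeister moves.
\end{itemize}

A {\em picture} is an unoriented diagram with only flat crossings. Its
immersed components are its {\em circles}. It {\em fills} $\Sigma$ if
it cannot be homotoped off any essential simple closed curve. It is
{\em reduced} if it fills $\Sigma$, has no contractible circles, and
$\Sigma$ has no spherical components. The empty picture on the empty
surface is reduced. We identify reduced pictures related by homotopy
and orientation-preserving diffeomorphism, and fix a representative
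$\Pi$ of each class. Its surface is denoted by $\Sigma_\Pi$, and
$g(\Pi)=g(\Sigma_\Pi)$.

Surgery along an essential curve lowers $\kappa$. Hence every picture
is equivalent to a reduced one together with some trivial circles on a
sphere. The reduced picture and the number of trivial circles are
unique; this will also follow from Lemmas \ref{inv} and \ref{tri}.

A {\em state} $s$ of a mixed diagram $D$ is a choice of smoothings at
the classical crossings. Let $\beta(s)$ be the number of
$B$-smoothings, and let the resulting picture $D_s$ reduce to $\Pi(s)$
and $k(s)$ trivial circles. The {\em picture-valued bracket} is
\begin{equation}\label{br}
J(D)=(-1)^{n_-}q^{n_+-2n_-}\sum_s(-q)^{\beta(s)}(q+q^{-1})^{k(s)}\,\Pi(s)
=\sum_\Pi J_\Pi(D)\,\Pi ,
\end{equation}
where $n_\pm$ are the numbers of positive and negative classical
crossings. Without flat crossings this is the Jones polynomial.

A virtual link gives equivalence classes of mixed diagrams in two ways.

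{\bf Parities.} A {\em weak parity} \cite{Par,Nik} declares each
crossing even or odd, so that crossings which survive a move keep their
type. The crossing of a first move is even, the crossings of a second
move have the same type, and a third move never involves exactly one
odd crossing. If it never involves three odd crossings either, we have
a {\em parity}. For example, in the Gaussian parity of knots a crossing
is odd when its chord meets an odd number of chords. Making the odd
crossings flat turns equivalent diagrams into equivalent mixed
diagrams.

{\bf Stacks.} Take $n\ge1$ parallel copies, called {\em layers}, of a
diagram of $K$ on its surface. Keep the crossings within each layer
classical, and make those between different layers flat. Moves (ii)
allow each layer to be isotoped independently of the others, so a
Reidemeister move can be performed one layer at a time. Thus the class
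$K^{(n)}$ of this mixed diagram depends only on the virtual link $K$.

\section{Definition of the picture-valued homology}

We first recall Manturov's maps. An oriented circle has a module $V$
with basis $1,X$ of degrees $1,-1$. Reversing the orientation replaces
$X$ by $-X$. For a picture $P$, let $V(P)$ be the ordered tensor
product over its circles. It is written with $\wedge$, and a
permutation of the factors introduces the sign of the permutation.

A {\em movie} is a finite sequence of steps between pictures. The
{\em outer} steps are the moves (i). The {\em inner} steps keep the
surface fixed. They are isotopies, flat Reidemeister moves, births and
deaths of small circles, saddles, and dots. Each step acts on $V(P)$.
Outer steps, isotopies and flat moves act by the correspondence of
circles. A dot multiplies by $X$. A birth is $y\mapsto1\wedge y$, and a
death is $1\wedge y\mapsto0$, $X\wedge y\mapsto y$. A saddle turning
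one circle into one circle acts by zero. Any other saddle acts on the
first factors by
$$m(1\wedge1)=1,\quad m(1\wedge X)=m(X\wedge1)=X,\quad m(X\wedge X)=0,$$
$$\Delta(1)=1\wedge X+X\wedge1,\quad\Delta(X)=X\wedge X,$$
the circles being oriented compatibly with the saddle. The local
choices of orientation and order affect only the sign of the map, and
we regard them as part of the step. So a movie $f$ gives a linear map
$V(f)$.

We use the main theorem of \cite{Man} in its local form, with flat
crossings treated as virtual ones. Its proof is that of \cite{BN} with
signs; see also \cite{Tub,DKK}.

\begin{itemize}
\item[(M)] With Manturov's local choices at the classical crossings,
the cube of modules $V(D_s)$ anticommutes. Moves (i) and (ii) do not
change it. A move (iii) induces a homotopy equivalence of the
normalized complexes. The entries of the chain maps and homotopies are
integer combinations of maps $V(f)$, for inner movies $f$ in the disc
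of the move.
\end{itemize}

The surfaces of a movie $f$ sweep out a compact oriented $3$-manifold
$W(f)$, which is a product if $f$ is inner. The circles sweep out a
compact surface $S(f)$ with a map to $W(f)$. The map $V(f)$ has degree
$$\deg f=\chi(S(f))-2\,\#\{\mbox{dots}\}.$$
For a movie $f$ from $\Pi$ to $\Pi$, let $\langle f\rangle$ be the
coefficient of $1\wedge\dots\wedge1$ in $V(f)(1\wedge\dots\wedge1)$.
The same number is defined up to sign whenever the two ends have
equally many circles. Set
$$\ev(f)=\begin{cases}\langle f\rangle&\mbox{if each component of
$\partial W(f)$ is $\pi_1$-injective in $W(f)$,}\\
0&\mbox{otherwise.}\end{cases}$$

Let $F_\Pi(P)$ be the free abelian group on the movies $\Pi\to P$,
divided by the subgroup of all $x$ such that $\ev(hx)=0$ for every
movie $h:P\to\Pi$. It is graded by $\deg$, because $\ev$ vanishes in
non-zero degrees. Movies act on these groups by composition. The
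definition gives the following rule.

\begin{itemize}
\item[$(*)$] If the movies $f_i:P\to Q$ have the same manifold $W$,
relative to the boundary, and $\sum a_iV(f_i)=0$, then
$\sum a_iF_\Pi(f_i)=0$.
\end{itemize}

For a mixed diagram $D$ put
$$C_\Pi(D)=\bigoplus_sF_\Pi(D_s).$$
The summand of $s$ has height $\beta(s)-n_-$, and its grading is
shifted by $\beta(s)+n_+-2n_-$. The differential is the sum of the
saddles, with Manturov's local choices. For a ring $R$, let
$H_\Pi(D;R)$ be the homology of $C_\Pi(D)\otimes R$.

\section{Formulation and proof of the main theorem}

\begin{thm}\label{main}
For every mixed diagram $D$ on $\Sigma$, the sum $\bigoplus_\Pi C_\Pi(D)$
is a bigraded complex of free abelian groups of finite total rank.
\begin{enumerate}
\item The homotopy type of each $C_\Pi(D)$ is invariant under the
moves {\rm(i)--(iii)}.
\item If $D$ has no flat crossings, then $C_\emptyset(D)$ is
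Manturov's complex and all other $C_\Pi(D)$ vanish.
\item The graded Euler characteristic of $C_\Pi(D)$ is
$\sum_{\Pi'}a_{\Pi\Pi'}J_{\Pi'}(D)$, where $(a_{\Pi\Pi'})$ is a
unitriangular matrix independent of $D$. Thus the Euler
characteristics and $J(D)$ determine each other.
\item $C_\Pi(D)=0$ if $g(\Pi)>g(\Sigma)$.
\end{enumerate}
\end{thm}

In particular, the groups $H_\Pi(K^{(n)};R)$ are invariants of the
virtual link $K$. For $n=1$ they reduce to Manturov's homology
$Kh(K;R)$.

\begin{thm}\label{genus}
Let $R=\Z$ or $\Z_2$. For every virtual link $K$ and every
$n\ge\max(1,3g(K))$,
$$g(K)=\max\{g(\Pi):H_\Pi(K^{(n)};R)\ne0\}.$$
\end{thm}

So $K$ is classical if and only if $H_\Pi(K^{(n)};R)=0$ for all $n$ and
all $\Pi\ne\emptyset$. By \cite{KM}, it is the unknot if and only if,
in addition, $Kh(K;R)\cong R^2$.

Theorem \ref{genus} is proved in the next section. For Theorem
\ref{main} we need four lemmas.

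\begin{lm}\label{ann}
Let $f:\Pi\to\Pi$ be a movie with $\langle f\rangle\ne0$ such that no
component of $S(f)$ is a disc. Then all non-closed components of
$S(f)$ are annuli joining the two ends.
\end{lm}

\begin{proof}
Up to sign, $V(f)$ is the tensor product of the maps of the components
of $S(f)$. Let a component have $a$ inputs, $b$ outputs, $d$ dots and
Euler characteristic $2-k-a-b$, where $k\ge0$. Its degree must be
$b-a$, so $2b=2-k-2d$. Hence either $b=0$, or $b=1$ and $k=0$. In the
second case $a\ge1$, since there are no discs. The total numbers of
inputs and outputs are equal, so $a=b$ for every component.
\end{proof}

The lemma applies whenever $\ev(f)\ne0$, because the circles of $\Pi$
are then non-contractible in $W(f)$.

\begin{lm}\label{prod}
Let $N$ be a compact oriented $3$-manifold whose boundary consists of
two $\pi_1$-injective copies of $\Sigma_\Pi$, called the ends, and at
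most one further torus. Suppose that each circle of $\Pi$ on either end
is homotopic in $N$ into the other end. Then each component
$\Sigma_b$ of an end lies in a connected summand $\Sigma_b\times I$ of
$N$, whose other boundary component belongs to the other end.
\end{lm}

\begin{proof}
Let $N_1$ be the prime summand containing $\Sigma_b$. By the
description of conjugacy in a free product, the homotopies of the
circles on $\Sigma_b$ can be taken in $N_1$. The manifold $N_1$ is
irreducible. Its boundary is incompressible, for if it contained the
extra torus and this torus compressed, $N_1$ would be a solid torus.

By the enclosing theorem \cite{JS,Jo}, every essential singular annulus
in $N_1$ is properly homotopic into the characteristic submanifold. The
components of this submanifold are $I$-bundles meeting $\partial N_1$
in their horizontal boundary, and Seifert manifolds meeting
$\partial N_1$ in unions of fibres. Its frontier consists of essential
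annuli and tori. Since $\Pi$ fills $\Sigma_b$, the whole of $\Sigma_b$
lies in one component $Z$.

If $Z$ is an $I$-bundle, then its base is closed and $Z=N_1$. It meets
both ends, so it is a product. If $Z$ is a Seifert manifold, then
$\Sigma_b$ is a torus. It carries circles of two slopes, and one of
them is not a multiple of the fibre. This circle is homotopic in $Z$
into another boundary torus of $Z$. Thus non-trivial powers of two
different boundary curves of the base orbifold are conjugate, and the
base is an annulus without cone points. The second torus meets
$\partial N_1$ in a union of fibres which carries a curve of another
slope, so it lies in $\partial N_1$. Again $N_1=Z$ is a product.
\end{proof}

\begin{lm}\label{inv}
The group $F_\Pi(P)$ is free of finite rank. Outer steps, isotopies and
flat moves act by isomorphisms, and
$F_\Pi(P\sqcup\bigcirc)\cong F_\Pi(P)\otimes V$.
\end{lm}

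\begin{proof}
The claims about diffeomorphisms, isotopies and flat moves follow from
$(*)$. So does the last claim, using births and deaths with and without
a dot.

Consider a movie $f:\Pi\to\Pi$, and let $f'$ be obtained by inserting
one of the remaining outer steps followed by its reverse. We must show
that $\ev(f)=\ev(f')$. Clearly $\langle f\rangle=\langle f'\rangle$.
Unless the first inserted step is a surgery along a circle, $W(f)$ and
$W(f')$ differ by a component $S^3$ or by surgery along a $2$-sphere.
This does not affect the $\pi_1$-injectivity of the boundary.

In the remaining case, $W(f)$ and $W(f')$ are two Dehn fillings of one
manifold $N$, which contains the image of $S(f)=S(f')$. Suppose that
one of the two evaluations is non-zero. Then the ends are
$\pi_1$-injective in $N$, and by Lemma \ref{ann} we may apply Lemma
\ref{prod}. The product summands do not contain the extra torus, so
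they survive in every filling. Hence $\ev(f)=\ev(f')$.

It remains to bound the rank. There is a finite group $G$ and a
principal $G$-bundle over $\Sigma_\Pi$ with non-trivial holonomy along
every essential simple closed curve; call such bundles {\em good}. This
is well known, see \cite{Liv}. Indeed, one takes the mod $2$ homology
covering twice: a non-separating curve does not lift to the first
covering, and an essential separating curve lifts to non-separating
ones.

Let $P$ lie on $\Sigma$. For $f:\Pi\to P$, let $B(f)$ be the set of
isomorphism classes of $G$-bundles on $\Sigma$ which extend over $W(f)$
to a bundle that is good on $\Sigma_\Pi$. Define $B(h)$ for
$h:P\to\Pi$ in the same way. If $B(f)$ meets $B(h)$, then
$\partial W(hf)$ is $\pi_1$-injective by the loop theorem. Conversely,
if $\ev(hf)\ne0$, a good bundle extends over the product summands of
Lemma \ref{prod}, so $B(f)$ meets $B(h)$. Therefore $\ev(hf)$ equals
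$\langle hf\rangle$ if the two sets meet, and is zero otherwise.

For fixed $h$, this is a linear function of
$V(f)(1\wedge\dots\wedge1)\otimes[B(f)]$. There are finitely many
possible sets $B(f)$, so $F_\Pi(P)$ is finitely generated. It is
torsion-free by definition.
\end{proof}

\begin{lm}\label{tri}
Let $P$ be a picture on $\Sigma$. There are only finitely many $\Pi$
with $F_\Pi(P)\ne0$. Each of them satisfies $g(\Pi)\le g(\Sigma)$ and
$\kappa(\Sigma_\Pi)\le\kappa(\Sigma)$.

If moreover $\kappa(\Sigma_\Pi)=\kappa(\Sigma)$ and $P$ has no
contractible circles, then $F_\Pi(P)$ lies in degree $0$, and $\Pi$ is
obtained from $P$ by deleting some circles and empty spheres.

Finally, $F_\Pi(\Pi)\cong\Z$, and a movie $f:\Pi\to\Pi$ acts on it by
$\ev(f)$.
\end{lm}

\begin{proof}
Choose $f:\Pi\to P$ and $h:P\to\Pi$ with $\ev(hf)\ne0$, and put
$W=W(hf)$. For each component $\Sigma_b$ of the first end, Lemma
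\ref{prod} gives a retraction $\rho_b:W\to\Sigma_b$ which collapses the
other summands. The surface $\Sigma$ is homologous to the first end, so
$\rho_b|_\Sigma$ has total degree $1$.

First cohomology classes pulled back by different $\rho_b$ have zero
cup product. Hence each component $\Sigma_j$ of $\Sigma$ satisfies
$$g(\Sigma_j)\ \ge\sum_{b:\ \deg(\rho_b|\Sigma_j)\ne0}g(\Sigma_b).$$
This proves both inequalities.

Give $\Sigma_b$ a metric of constant curvature, and pull its universal
covering back to $W$. The annuli of Lemma \ref{ann} which start on
$\Sigma_b$ lift to strips. Each strip projects properly into a bounded
neighbourhood of a geodesic. If two such geodesics cross, the strips
have compact intersection and meet an odd number of times over the
first end. So they also meet over $\Sigma$. Distinct orbits of pairs of
strips give distinct crossings of $P$. Thus the geodesic representative
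of $\Pi$ has, with multiplicities, no more transverse crossings than
$P$ has crossings. Since $\Pi$ fills, this leaves finitely many $\Pi$.

Suppose that the values of $\kappa$ agree and that $P$ has no
contractible circles. The displayed inequalities then match the
non-spherical $\Sigma_j$ bijectively with the $\Sigma_b$. Matched
components have equal genera, and $\rho_b:\Sigma_j\to\Sigma_b$ has
degree $1$. This map is therefore homotopic to a diffeomorphism, and
$\Sigma$ is $\pi_1$-injective in $W$.

Each annulus of $S(hf)$ contains a circle of $P$, which is
non-contractible and hence is its core. If the annulus starts on
$\Sigma_b$, this circle is killed by all the other $\rho_{b'}$, so it
lies on the component matched with $\Sigma_b$. These circles form a
copy of $\Pi$. Also, $S(f)$ and $S(h)$ have no disc components, and
their closed components have degree $0$. So $\deg f\le0$ and
$\deg h\le0$. The sum is zero, whence $\deg f=0$.

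Now let $f,h:\Pi\to\Pi$ be arbitrary. We claim that
$\ev(hf)=\ev(h)\ev(f)$. If either side is non-zero, then all three
copies of $\Sigma_\Pi$ are $\pi_1$-injective in $W(hf)$, by the above or
by van Kampen's theorem. Then neither $V(f)$ nor $V(h)$ raises degree.
Since $1\wedge\dots\wedge1$ spans the top degree,
$\langle hf\rangle=\langle h\rangle\langle f\rangle$. This proves the
claim and the last assertion.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By (M) and $(*)$, the square of the differential is zero. The total
rank is finite by Lemmas \ref{inv} and \ref{tri}.

A move (i) or (ii) gives an isomorphism at each vertex of the cube, by
Lemma \ref{inv}. These isomorphisms commute with the saddles by $(*)$.
For a move (iii), apply $F_\Pi$ to the combinations of movies in (M).
All identities between the chain maps and homotopies involve inner
movies only, so they persist by $(*)$. This proves 1. Part 4 follows
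from Lemma \ref{tri}.

A picture $P$ without crossings is equivalent to trivial circles on a
sphere. Hence $F_\Pi(P)=0$ for $\Pi\ne\emptyset$. Births and deaths,
with and without dots, give dual bases of $V(P)$. So $f\mapsto V(f)(1)$
is a natural isomorphism $F_\emptyset(P)\to V(P)$, which proves 2.

Put $a_{\Pi\Pi'}=qdim\,F_\Pi(\Pi')$. By Lemma \ref{inv},
$$qdim\,F_\Pi(D_s)=(q+q^{-1})^{k(s)}a_{\Pi\,\Pi(s)}.$$
Order reduced pictures first by $\kappa$ and then by the number of
circles. By Lemma \ref{tri}, $a_{\Pi\Pi}=1$, and $a_{\Pi\Pi'}=0$ for
$\Pi'\ne\Pi$ unless $\Pi'$ is strictly greater than $\Pi$. This
proves 3.
\end{proof}

\section{The genus of a virtual link}

By Theorem \ref{main} and the universal coefficient theorem, Theorem
\ref{genus} will follow if we find $\Pi$ of genus $g(K)$ with
$H_\Pi(K^{(n)};\Z_2)\ne0$. {\bf In this section the coefficients are
$\Z_2$} unless stated otherwise.

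First consider a non-empty diagram $D$ without flat crossings on a
connected surface $\Sigma$. It represents a link $L$ in
$N=\Sigma\times[-1,1]$. A {\em multicurve} is a picture without
crossings, and it is {\em essential} if it has no contractible circles.
If two of its circles bound an empty annulus, their {\em cap} merges
them across the annulus and kills the resulting circle. A {\em cup} is
the reverse movie. An {\em annular movie} is a composition of
isotopies, caps and cups between essential multicurves.

Let $D_s$ have essential part $e_s$ and $t(s)$ contractible circles.
Form the formal sum $\bar C=\bigoplus_se_s\otimes V^{\otimes t(s)}$,
with the following edge maps. Here $t,t_1,t_2$ are contractible and
$u,u'$ are essential:
\begin{equation}\label{table}
\begin{array}{ll}
(t_1,t_2)\to t:\ \ m;& t\to(t_1,t_2):\ \ \Delta;\\
(t,u)\to u':\ \ 1\mapsto\mbox{isotopy},\ X\mapsto0;\quad&
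u\to(t,u'):\ \ \mbox{isotopy}\otimes X;\\
t\to(u,u'):\ \ 1\mapsto\mbox{cup},\ X\mapsto0;&
(u,u')\to t:\ \ \mbox{cap}\otimes X.
\end{array}
\end{equation}
All other saddles involve only essential circles, and are assigned
zero. Applying $V$ to $\bar C$ gives the complex of \cite{APS}; compare
also \cite{QW}.

We shall show that $\bar C$ needs a filling set of curves unless $L$
avoids an essential vertical annulus. On the torus this follows from
\cite{XZ}. In higher genus we use branched double coverings, graded by
a surface in the spirit of \cite{Rob}. The first lemma uses equivariant
disc exchanges, as in \cite{GL}. Let $\gamma\subset\Sigma$ be an
essential simple closed curve.

\begin{lm}\label{equi}
Let $p:\tilde N\to N$ be a double covering branched along $L$ and
trivial over $\gamma\times\{\pm1\}$. Suppose that an embedded annulus
$A$ joins the two ends of $\tilde N$, and that its core projects to a
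non-zero power of $\gamma$ up to homotopy. Then $L$ can be isotoped
off $\gamma\times[-1,1]$.
\end{lm}

\begin{proof}
Each boundary curve of $A$ is simple and homotopic to a power of a lift
of $\gamma$, so we may assume that it is such a lift. Let $\tau$ be the
deck transformation. Among annuli with this boundary, choose $A$
transverse to $\tau A$ with the fewest circles of intersection.

Suppose that one of the circles is contractible. Take an innermost disc
$\delta\subset\tau A$, with boundary $c$. Replace the disc bounded by
$c$ in $A$ by a parallel copy of $\delta$, obtaining $A'$. If
$\tau c\ne c$, then $\delta$ and $\tau\delta$ are disjoint, and no new
intersections arise. If $\tau c=c$, let $x$ be a defining function of
$A$ near $c$ with $x\le0$ on $\delta$, and put $y=x\circ\tau$. Near
$c$, the annulus $A'$ lies in $\{y>x\}$ and $\tau A'$ lies in
$\{x>y\}$. In both cases $A'\cap\tau A'$ has fewer circles, a
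contradiction. So all the circles are cores.

A fixed point of $\tau$ on $A$ would lie on an invariant circle of
intersection. By transversality this circle is not tangent to the fixed
axis, so $\tau$ reflects it. Its projection would then be contractible,
which is impossible.

Thus $p(A)$ is an immersed annulus in $N\setminus L$ whose
singularities are essential double circles. Oriented cut and paste
gives an embedded oriented surface assembled from annuli, with boundary
$\gamma\times\{\pm1\}$. One of its components is an annulus joining the
two ends. By \cite{Wal} it is isotopic to $\gamma\times[-1,1]$.
\end{proof}

\begin{lm}\label{floer}
Let $g(\Sigma)\ge2$. There is a functor $E_\gamma$ from annular movies
to vector spaces with the following properties.
\begin{itemize}
\item[(a)] It depends only on the isotopy class of
$S(f)\subset\Sigma\times I$ relative to the boundary. It kills a cup
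followed by the cap across the same annulus.
\item[(b)] It vanishes on multicurves disjoint from $\gamma$.
\item[(c)] $E_\gamma(\bar C)$ is a complex. If it is acyclic and $D$
meets $\gamma$ in an even number of points, then $L$ can be isotoped
off $\gamma\times[-1,1]$.
\end{itemize}
\end{lm}

\begin{proof}
We use three facts about the Heegaard Floer homology of closed
connected oriented $3$-manifolds.
\begin{itemize}
\item $\widehat{HF}$ is functorial for based cobordisms
\cite{OS3,JTZ,Juh}. The maps of a $1$-handle and of the $3$-handle
along its belt sphere form, by definition, a short exact sequence.
\item For a framed link there is a spectral sequence converging to
$\widehat{HF}$ of the ambient manifold. Its first page is the cube of
$0$- and $1$-surgeries with the $2$-handle maps \cite[\S4]{OS2}. For a
branched double covering this gives the cube of smoothings of the
branch link.
\item The Thurston norm of a class $z$ is the maximum of
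$|\langle c_1({\mathfrak s}),z\rangle|$ over those ${\mathfrak s}$ for
which $\widehat{HF}({\mathfrak s})\ne0$. See \cite{OS1} and
\cite[Theorem 2.2]{HN}; for reducible manifolds use the K\"unneth
formula.
\end{itemize}

{\em The functor.} Let $\nu$ be an annular neighbourhood of $\gamma$
missing the crossings, and let $S^1={\bf R}/6\Z$. Put
$$U=\Sigma\times[-2,2]\ \cup\ \nu\times S^1,\qquad T=\gamma\times S^1.$$
Let $Y$ be the double of $U$, let $r:Y\to U$ be the folding map, and
let $N',L'$ be the mirror copies of $N,L$.

For a link $c\subset N$, let $E(c)$ be the sum of
$\widehat{HF}(\tilde Y)$ over all double coverings $p:\tilde Y\to Y$
branched along $c\cup L'$. We base the coverings over a fixed point
outside $N\cup N'$. Each covering extends uniquely over a link
cobordism, so $E$ is a functor on link cobordisms up to isotopy.

Grade $E(c)$ by $\langle c_1({\mathfrak s}),[p^{-1}T]\rangle$.
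Cobordisms preserve this grading, because the preimages of $T$ at their
two ends are homologous. Let $E_\gamma$ be the sum of the parts of
non-zero degree. If $c$ misses $T$, then $p^{-1}T$ consists of tori,
which gives (b).

{\em The cube.} For a contractible circle $t$ of a multicurve
$c\subset\Sigma\times0$, let $b_t$ and $d_t$ be its birth and death
along a disc pushed into $\Sigma\times(0,1)$. They are a $1$-handle map
and a $3$-handle map, so
$$0\to E(c\setminus t)\xrightarrow{b_t}E(c)\xrightarrow{d_t}
E(c\setminus t)\to0$$
is exact. Splitting $t$ off $L'$ along a band gives a section of $d_t$.
Choose disjoint bands for all $k$ contractible circles. If $e$ is the
essential part of $c$, we obtain $E(c)\cong E(e)\otimes V^{\otimes k}$,
where $b_t$ inserts $1$ and $d_t$ extracts the coefficient of $X$. The
filtration by the number of labels $1$ is defined by the $b_t$, and its
graded pieces are identified by the $d_t$. So neither depends on the
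bands.

Filter the cube $\bigoplus E(D_s)$ by $\beta(s)+\#1-\#X$. Write $m$ and
$\Delta$ also for the Floer maps of merges and splits. They commute
with births and deaths of circles not involved in the saddle. A saddle
therefore cannot lower the filtration, except possibly when it involves
three contractible circles. In that case $mb_{t_1}b_{t_2}=b_t$ and
$d_{t_1}d_{t_2}\Delta=d_t$, since the two discs and the band form a
disc in $\Sigma\times[0,1)$. These identities exclude the exception.

By the same commutation, the associated graded map can be computed with
the uninvolved contractible circles erased. Cancelling a birth or a
death against the saddle, we get the following identities in the last
two rows of (\ref{table}):
$$mb_t=\mbox{isotopy},\quad d_t\Delta=\mbox{isotopy},\quad
\Delta b_t=\mbox{cup},\quad d_tm=\mbox{cap}.$$
In the first row we also get $d_tmb_{t_1}=d_{t_2}$ and
$d_{t_1}\Delta b_t=b_{t_2}$, and the same with $t_1,t_2$ exchanged. In
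each of these, both sides are the standard disc of an unknot in a ball.
The remaining components of the edge maps raise the filtration. Thus
the associated graded complex is $E(\bar C)$, and the same holds for
$E_\gamma$.

A cup followed by the same cap is a torus bounding a solid torus. Tilt
it so that it becomes $d\,m\,\Delta\,b$, with all intermediate circles
contractible. By the preceding computation its map is $\id+\id=0$. This
proves (a).

{\em The annulus.} Assume the hypotheses of (c). Then the cube
$\bigoplus E_\gamma(D_s)$ is acyclic. The surface $p^{-1}T$ is disjoint
from the surgery link, so its copies in all the surgeries are
homologous in the surgery cobordisms. Hence the polygon counts defining
the spectral sequence preserve our grading, and $E_\gamma(L)=0$.

By the parity assumption, $L$ is homologous mod $2$ to a cycle
$\alpha\subset\Sigma\setminus\nu$. Choose a mod $2$ chain in
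$\Sigma\times(-1,2]$ bounded by $L$ and $\alpha\times2$, which is
vertical from level $1$ upwards. Its double defines a covering
$p:\tilde Y\to Y$ branched along $L\cup L'$. This covering is trivial
over $\gamma\times\{\pm1\}$ and over the mirror curves.

Since $E_\gamma(L)=0$, the class $[p^{-1}T]$ has Thurston norm zero.
Its image under $rp$ is $2[T]\ne0$ in $H_2(U)$. The space
$U\simeq\Sigma\cup_\gamma T$ is aspherical, so some embedded torus
$T'\subset\tilde Y$ has non-zero image in $H_2(U)$. Then $\pi_1T'$
injects into the torsion-free group $\pi_1U$, since otherwise its image
would be cyclic. The components of
$p^{-1}(\partial N\cup\partial N')$ are $\pi_1$-injective too. Surgery
on innermost discs does not change the image of $T'$ in $H_2(U)$. So we
may assume that these surfaces meet $T'$ only in essential circles.

Let $\pi=\pi_1\Sigma$, and consider the Bass--Serre tree of
$\pi_1U=\pi*_{\langle\gamma\rangle}\pi_1T$. As $\langle\gamma\rangle$
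is malnormal in $\pi$, the fixed set of a non-trivial element has
diameter at most $2$. The group $\pi_1T'\cong\Z^2$ cannot act freely,
so it preserves a non-empty bounded set and fixes a vertex. This is not
a $\pi$-vertex, because $\pi$ contains no $\Z^2$. Hence $\pi_1T'$ is
conjugate to a subgroup of finite index in $\pi_1T$.

In particular, some loop on $T'$ projects to a loop having non-zero
intersection number with $\Sigma\times0$. So one of the annuli into
which $T'$ is cut joins the two ends of $p^{-1}N$ or of $p^{-1}N'$. Its
core fixes both a $\pi$-vertex and the vertex just found, and therefore
fixes an edge at the former. Thus the core is conjugate in $\pi$ to a
power of $\gamma$. Lemma \ref{equi}, applied to $N$ or to its mirror
copy, completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{genus}]
Represent $K$ on a surface $\hat\Sigma$ of genus $g(K)$, with $\kappa$
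minimal and with no empty components. Over each component $\Sigma$, the
link cannot be isotoped off any essential vertical annulus. From now
on, $\Pi$ ranges over the reduced pictures on the non-spherical part of
$\hat\Sigma$.

Write the stack as a union of diagrams $D_1,\dots,D_l$, one for each
layer and each component of $\hat\Sigma$. Remove the contractible
circles from all states by Lemma \ref{inv}. By $(*)$, each edge map
becomes the map (\ref{table}) plus terms of negative degree, which
contain a dot on an essential circle or a saddle between essential
circles. By Lemma \ref{tri} these terms act as zero. Therefore, up to
shifts,
\begin{equation}\label{stack}
C_\Pi(K^{(n)})\otimes\Z_2=F_\Pi(\bar C_1\cup\dots\cup\bar C_l).
\end{equation}
The same computation shows that $F_\Pi(\bar C_i\cup Q)$ is a complex for
every picture $Q$ on $\hat\Sigma$ without contractible circles.

{\em Minimal complexes.} Fix a component $\Sigma$. Let $\cT$ be the
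category of essential multicurves and linear combinations of annular
movies, divided by the common kernel of the following functors: $V$,
all the $F_\Pi(\,\cdot\,\cup Q)$, and all the $E_\gamma$ if
$g(\Sigma)\ge2$. Then $\bar C$ is a complex over $\cT$. We claim that
the morphism spaces of $\cT$ are finite-dimensional and that
\begin{equation}\label{end}
\mathrm{End}(e)=\Z_2\cdot\id+I_e,
\end{equation}
where $I_e$ is spanned by the morphisms factoring through multicurves
with fewer circles.

Orient parallel circles coherently. Over $\Z$, a cup then inserts
$\pm(1\wedge X-X\wedge1)$, and a cap is the dual pairing. So $V(f)$ is
determined up to sign by the pairing of circles, with a factor $2$ for
each closed component. A cup followed by a cap commutes with it, gives
an isotopy, or gives zero in $\cT$, according as they share no, one or
two circles. For $E_\gamma$ this is Lemma \ref{floer}(a). Hence every
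morphism is a sum of words consisting of caps, then an isotopy, then
cups.

If $g(\Sigma)\ge2$, any two isotopies with the same ends have isotopic
traces, since the components of the space of essential multicurves are
simply connected (see \cite{Gr}). This gives the claim. On the torus,
relations between the integral maps $V(f)$ hold in $\cT$ by $(*)$. An
isotopy from $e$ to $e$ permutes parallel circles, and the
transposition of two neighbours is $\pm\id\pm\mbox{cup}\circ\mbox{cap}$.
The claim follows again. On the sphere it is trivial.

Thus the additive and idempotent completion of $\cT$ is a
Krull--Schmidt category. By Gaussian elimination, $\bar C$ is homotopy
equivalent to a {\em minimal complex}: a sum of indecomposable objects
in which no entry of the differential is invertible. For each
indecomposable $A$, choose a multicurve $e(A)$ with the fewest circles
having $A$ as a summand. The corresponding idempotent $\varepsilon_A$
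is not in $I_{e(A)}$. The coefficient $\langle\cdot\rangle$ vanishes on
$I_{e(A)}$ for degree reasons, so (\ref{end}) gives
$\langle\varepsilon_A\rangle=1$.

Suppose that $e(A)$ and $e(A')$ have equally many circles, and that
$h:A\to A'$ has $\langle h\rangle=1$. Then there is an isotopy $\iota$
from $e(A')$ to $e(A)$. Both compositions of $h$ with
$\varepsilon_A\iota\varepsilon_{A'}$ have coefficient $1$. They are not
nilpotent, so they are invertible in the local endomorphism rings.
Hence $h$ is invertible, and {\em no such $h$ is an entry of the
differential of a minimal complex}.

{\em Filling.} The minimal complex is not zero. Indeed, the graded
Euler characteristic of $V(\bar C)$ is a monomial multiple of the Jones
polynomial, whose value at $q=-1$ is plus or minus a power of $2$. We
claim that the multicurves $e(A)$ of its summands together fill
$\Sigma$.

Suppose that they can all be isotoped off an essential curve $\gamma$.
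They are homologous to $L$ mod $2$, so $D$ meets $\gamma$ evenly. If
$g(\Sigma)\ge2$, Lemma \ref{floer} shows that $L$ can be isotoped off
$\gamma\times[-1,1]$. If $\Sigma$ is a torus, the homology of \cite{APS}
over $\Z_2$ is supported in the gradings $\Z[\gamma]$. By
\cite[Theorem 1.2]{XZ}, this has the same consequence. Both cases
contradict the choice of $\hat\Sigma$.

At most $3g(\Sigma)$ of these multicurves are needed to fill. Start
with one circle, and repeatedly add a circle which crosses a boundary
curve of the subsurface filled so far. The crossed curves are disjoint
and non-parallel. So there are at most $3g(\Sigma)-3$ of them, or one
on the torus.

{\em Conclusion.} Replace each $\bar C_i$ in (\ref{stack}) by its
minimal complex. Since $n\ge3g(K)$, there are tuples of summands
$(A_1,\dots,A_l)$ for which $\bigcup e(A_i)$ fills $\hat\Sigma$. Choose
such a tuple with the largest number of circles, and let $\Pi$ be this
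union.

If $F_\Pi$ is non-zero on some tuple, then by Lemma \ref{tri} the union
of that tuple contains a copy of $\Pi$. So the union fills, and by
maximality it has no other circles. By the last part of Lemma
\ref{tri}, each tuple contributes $0$ or $\Z_2$, and the maps between
the non-zero contributions are the coefficients $\langle\cdot\rangle$.
The chosen tuple contributes $\Z_2$, because
$\langle\varepsilon_{A_i}\rangle=1$. Two contributing tuples which
differ in one place have equally many circles in that place. So the
differential vanishes by minimality, and
$H_\Pi(K^{(n)};\Z_2)\ne0$.
\end{proof}

\section{The parity bracket}

For a parity, the first and third flat moves do not occur, and one can
use other pictures. A {\em framed graph} is a closed $1$-manifold with
finitely many disjoint pairs of marked points, called {\em vertices}. A
{\em bigon} consists of two vertices $\{p_1,p_2\}$, $\{q_1,q_2\}$ and
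two arcs $p_1q_1$, $p_2q_2$ with no marked points inside. The
{\em second move} creates or erases the vertices of a bigon. A graph is
{\em irreducible} if it has no bigons and no unmarked circles.

Smoothing the even crossings of a virtual diagram gives framed graphs,
whose vertices are the odd crossings. By second moves, each reduces
uniquely to an irreducible graph $\Pi(s)$ and $k(s)$ unmarked circles.
Formula (\ref{br}) now defines the parity bracket of \cite{Par},
normalized by the even crossings.

\begin{thm}\label{par}
For every parity and every virtual diagram $D$ there are bigraded
complexes $C_\Pi(D)$ of free abelian groups, indexed by irreducible
graphs and of finite total rank, with the following properties.
\begin{enumerate}
\item Their homotopy types are invariants of the virtual link. They
are invariant under virtualization if the parity is.
\item If all crossings are even, their sum is Manturov's complex.
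\item Their Euler characteristics are obtained from the coefficients
of the parity bracket by a unitriangular matrix independent of $D$.
\end{enumerate}
\end{thm}

\begin{proof}
Movies now consist of isomorphisms, second moves, births, deaths,
saddles and dots. The vertices of a movie $f$ trace out a compact
$1$-manifold of {\em double lines}, which is doubly covered by disjoint
curves in $S(f)$. Its arcs define a pairing $\mu(f)$ of the vertices at
the ends. For $f:\Pi\to\Pi$, put $\ev(f)=\langle f\rangle$ if every
double arc joins the two ends, and $\ev(f)=0$ otherwise.

Define $F_\Pi$ and $C_\Pi$ as before. Rule $(*)$ holds with $\mu$ in
place of $W$. The groups $F_\Pi(P)$ are free of finite rank, because
there are finitely many pairings. They vanish if $P$ has fewer vertices
than $\Pi$.

If $\ev(f)\ne0$, then $S(f)$ has no disc components. By the argument of
Lemma \ref{ann}, its non-closed components are annuli joining the two
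ends. The preimages of the double arcs cut them into rectangles, one
for each edge of $\Pi$.

We show that the second move acts invertibly. Creating and then erasing
a bigon changes neither $V$ nor $\mu$. Inserting an erasure followed by
a creation leaves $V$ unchanged, and performs a band surgery on the
double lines. The inverse operation is a band surgery too. In either
direction, the core of the band lifts to two arcs in $S(f)$. They join
the two preimages of one double point to the two preimages of another,
and their interiors miss the preimages of the double lines.

The pairing can change only if these two points lie on different double
arcs. If that happened with $\ev(f)\ne0$, the lifted arcs would cross
two rectangles, and the corresponding edges would form a bigon of
$\Pi$. This is excluded, so the surgery preserves $\ev$.

Invariance under moves with only even crossings follows from (M) and
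$(*)$. Invariance under a second move with odd crossings follows from
what we have just proved. Consider a third move with two odd crossings.
For one smoothing of the even crossing, the graphs before and after the
move coincide. For the other, they coincide after a bigon is erased in
each. The two saddles, composed with these erasures or their inverses,
have the same $V$ and the same $\mu$. So the cubes are isomorphic.

Detour moves do not change the graphs. Neither does virtualization,
which changes Manturov's cube only by signs at its vertices
\cite[Lemma 1]{Man}. This proves 1, and 2 is proved as in Theorem
\ref{main}.

For 3, let $P$ be irreducible with as many vertices as $\Pi$, and let a
movie through $P$ have non-zero evaluation. Each double arc passes
through exactly one vertex of $P$, and every vertex is used. So each
circle of $P$ lies in an annulus and meets some spanning arc exactly
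once. It is therefore a core, and each annulus contains just one such
circle. Hence $P\cong\Pi$.

For $f,h:\Pi\to\Pi$, all double arcs of $hf$ join the two ends if and
only if this holds for both $f$ and $h$. In that case there are no
discs, and $\langle hf\rangle=\langle h\rangle\langle f\rangle$ as in
Lemma \ref{tri}. So $F_\Pi(\Pi)\cong\Z$, in degree $0$. Thus the matrix
$qdim\,F_\Pi(\Pi')$ is unitriangular with respect to the number of
vertices, and 3 follows.
\end{proof}

\section{Post Scriptum}

Theorem \ref{genus} transfers classical detection results to virtual
links. If Khovanov homology over $\Z$ or $\Z_2$ distinguishes a link
from all other classical links, then the groups $H_\Pi(K^{(n)})$
distinguish it from all other virtual links. No theory invariant under
virtualization can do this, even for the unknot.

We leave three questions open. Theorems \ref{main} and \ref{par} give
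invariants with arbitrary coefficients, but we have not proved Theorem
\ref{genus} for rings in which $2$ is invertible. We do not know
whether a fixed number of layers suffices for all links. Finally, the
proof of Lemma \ref{inv} bounds the rank of $F_\Pi(P)$ but does not
produce a basis, and it would be useful to have one.

\begin{thebibliography}{BHMV}

\bibitem[APS]{APS} M. Asaeda, J. Przytycki, A. Sikora, Categorification
of the Kauffman bracket skein module of $I$-bundles over surfaces,
Algebr. Geom. Topol. 4 (2004).

\bibitem[BN]{BN} D. Bar-Natan, Khovanov's homology for tangles and
cobordisms, Geom. Topol. 9 (2005).

\bibitem[BHMV]{BHMV} C. Blanchet, N. Habegger, G. Masbaum, P. Vogel,
Topological quantum field theories derived from the Kauffman bracket,
Topology 34 (1995).

\bibitem[CKS]{CKS} J.S. Carter, S. Kamada, M. Saito, Stable equivalence
of knots on surfaces and virtual knot cobordisms, J. Knot Theory
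Ramifications 11 (2002).

\bibitem[DKK]{DKK} H. Dye, A. Kaestner, L. Kauffman, Khovanov homology,
Lee homology and a Rasmussen invariant for virtual knots, J. Knot
Theory Ramifications 26 (2017).

\bibitem[DK]{DK} H. Dye, L. Kauffman, Minimal surface representations
of virtual knots and links, Algebr. Geom. Topol. 5 (2005).

\bibitem[DKM]{DKM} H. Dye, L. Kauffman, V. Manturov, On two
categorifications of the arrow polynomial for virtual knots, in: The
Mathematics of Knots, Springer, 2011.

\bibitem[GL]{GL} C. Gordon, R. Litherland, Incompressible surfaces in
branched coverings, in: The Smith Conjecture, Academic Press, 1984.

\bibitem[Gr]{Gr} A. Gramain, Le type d'homotopie du groupe des
diff\'eomorphismes d'une surface compacte, Ann. Sci. \'Ecole Norm. Sup.
6 (1973).

\bibitem[HN]{HN} M. Hedden, Y. Ni, Manifolds with small Heegaard Floer
ranks, Geom. Topol. 14 (2010).

\bibitem[JS]{JS} W. Jaco, P. Shalen, Seifert fibered spaces in
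$3$-manifolds, Mem. Amer. Math. Soc. 21 (1979), no. 220.

\bibitem[Jo]{Jo} K. Johannson, Homotopy equivalences of $3$-manifolds
with boundaries, Lecture Notes in Math. 761, Springer, 1979.

\bibitem[Juh]{Juh} A. Juh\'asz, Cobordisms of sutured manifolds and the
functoriality of link Floer homology, Adv. Math. 299 (2016).

\bibitem[JTZ]{JTZ} A. Juh\'asz, D. Thurston, I. Zemke, Naturality and
mapping class groups in Heegaard Floer homology, Mem. Amer. Math. Soc.
273 (2021).

\bibitem[KK]{KK} A. Kaestner, L. Kauffman, Parity, skein polynomials
and categorification, J. Knot Theory Ramifications 21 (2012).

\bibitem[Kau]{Kau} L. Kauffman, Virtual knot theory, European J.
Combin. 20 (1999).

\bibitem[Kh]{Kh} M. Khovanov, A categorification of the Jones
polynomial, Duke Math. J. 101 (2000).

\bibitem[KM]{KM} P. Kronheimer, T. Mrowka, Khovanov homology is an
unknot-detector, Publ. Math. IH\'ES 113 (2011).

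\bibitem[Kup]{Kup} G. Kuperberg, What is a virtual link?, Algebr. Geom.
Topol. 3 (2003).

\bibitem[LXZ]{LXZ} Z. Li, Y. Xie, B. Zhang, Instanton homology and knot
detection on thickened surfaces, arXiv:2208.13963.

\bibitem[Liv]{Liv} C. Livingston, Maps of surface groups to finite
groups with no simple loops in the kernel, J. Knot Theory Ramifications
9 (2000).

\bibitem[Man]{Man} V. Manturov, Khovanov homology for virtual knots
with arbitrary coefficients, J. Knot Theory Ramifications 16 (2007);
arXiv:math/0601152.

\bibitem[Man2]{Par} V. Manturov, Parity in knot theory, Sb. Math. 201
(2010).

\bibitem[MN]{MN} V. Manturov, I. Nikonov, Homotopical Khovanov
homology, arXiv:1501.04805.

\bibitem[MN2]{MN2} V. Manturov, I. Nikonov, Maps from knots in the
cylinder to flat-virtual knots, preprint, 2022.

\bibitem[Nik]{Nik} I. Nikonov, Weak parities and functorial maps, J.
Math. Sci. 214 (2016).

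\bibitem[OS1]{OS1} P. Ozsv\'ath, Z. Szab\'o, Holomorphic disks and
genus bounds, Geom. Topol. 8 (2004).

\bibitem[OS2]{OS2} P. Ozsv\'ath, Z. Szab\'o, On the Heegaard Floer
homology of branched double-covers, Adv. Math. 194 (2005).

\bibitem[OS3]{OS3} P. Ozsv\'ath, Z. Szab\'o, Holomorphic triangles and
invariants for smooth four-manifolds, Adv. Math. 202 (2006).

\bibitem[QW]{QW} H. Queffelec, P. Wedrich, Khovanov homology and
categorification of skein modules, Quantum Topol. 12 (2021).

\bibitem[Rob]{Rob} L. Roberts, On knot Floer homology in double
branched covers, Geom. Topol. 17 (2013).

\bibitem[Rus]{Rus} W. Rushworth, Doubled Khovanov homology, Canad. J.
Math. 70 (2018).

\bibitem[Tub]{Tub} D. Tubbenhauer, Virtual Khovanov homology using
cobordisms, J. Knot Theory Ramifications 23 (2014).

\bibitem[Wal]{Wal} F. Waldhausen, On irreducible $3$-manifolds which
are sufficiently large, Ann. of Math. 87 (1968).

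\bibitem[XZ]{XZ} Y. Xie, B. Zhang, Instantons and Khovanov skein
homology on $I\times T^2$, arXiv:2005.12863.

\end{thebibliography}

\end{document}
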